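\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{High-dimensional mixed normal limit theorems for noise-robust covariance estimators under endogenous sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d$ continuous It\^o semimartingales, each observed with noise at its own stopping times, when $d$ is far larger than the number $n$ of observations per component. We show that the error of a pre-averaged realized kernel, scaled at the optimal rate $n^{1/4}$, is approximately mixed normal uniformly over rectangles, and we bound the approximation error. The dimension may be exponential in a power of $n$, the volatility may be rough and correlated with the prices, and the durations may be endogenous and need not obey a law of large numbers. This yields simultaneous confidence intervals with asymptotically exact coverage for all integrated covariances and for smooth functions of them. The proof rests on a high-dimensional version of Jacod's stable limit theorem which does not use Malliavin calculus.\vspace{3mm}

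\noindent\textit{Keywords}: Enlargement of filtrations; High dimensions; Market microstructure noise; Nonsynchronous observations; Stable convergence; Time endogeneity.
\end{abstract}

\section{Introduction}

Let $X=(X^1,\dots,X^d)$ be a continuous It\^o semimartingale with integrated covariance matrix $\Theta=[X]_1$. If $d$ is fixed and $X$ is observed without error at the times $i/n$, the realized covariance $\mathrm{RC}^n$ satisfies
\begin{equation}\label{classic}
\sqrt n(\mathrm{RC}^n-\Theta)\to V^{1/2}\zeta\qquad\text{stably in law},
\end{equation}
where $V$ is a random matrix determined by the volatility path and $\zeta$ is an independent standard normal vector \cite{BNS}. Stability permits division by an estimate of the random standard error. It is usually derived from the martingale limit theorem of Jacod \cite{Jacod}.

Transaction prices are noisy and nonsynchronous, and their arrival times depend on the price path. Noise lowers the optimal rate to $n^{1/4}$ \cite{GJ}, which is attained by realized kernels \cite{BNHLS} and by pre-averaging \cite{JLMPV,CKP}. Time endogeneity adds to \eqref{classic} a bias governed by the skewness of the returns \cite{Fukasawa,LMRZZ}. Koike \cite{Koike13} discovered that pre-averaging removes this effect. After averaging, the error is essentially a sum of products of \emph{distinct} martingale increments, so the third and fourth moments of individual returns drop out. What remains is handled by freezing the coefficients before the averaging window begins.

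All these results keep $d$ fixed, whereas applications often involve thousands of assets. For large $d$, convergence rates and concentration inequalities under noise and nonsynchronicity are well developed; see \cite{WZ,FLY,TWZ,DLX}. Simultaneous inference with exact coverage calls for more, namely an approximation of the joint law of all $d^2$ errors. Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} provide one for independent summands. Versions for martingales \cite{BO,KS,SS} and for Wiener functionals \cite{KoikeA} compare with a Gaussian law whose covariance is deterministic or known at time zero. This excludes volatility that is driven by the same Brownian motion as the prices. The obstacle was identified in \cite{KoikeB}, and overcome there for noise-free data at equidistant times, with a volatility that is differentiable in the Malliavin sense. As far as we know, the problem has remained open for noisy and nonsynchronous data, even when the sampling times are exogenous.

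In this article we solve it, and we allow the sampling times to be endogenous. We combine the idea of \cite{Koike13} with an enlargement of the filtration. Revealing the driving Brownian motion on a coarse grid at time zero makes $V$ almost known. In exchange, the estimation error acquires a drift. This drift is small for the reason that the bias is absent in \cite{Koike13}: the error is built from off-diagonal products, whose local averages vanish. Conditionally on the grid, the problem becomes a Gaussian one.

The result goes beyond \cite{KoikeB} in three respects. First, it covers noise and nonsynchronous stopping times, at the optimal rate. Second, it requires no differentiability. The coefficients need only be approximable from the coarse grid, and we show that some condition of this type is indispensable. Third, it comes with an explicit bound on the coverage error. For example, if the volatility is driven by fractional processes with Hurst indices at least $h$, with arbitrary leverage, then $\log d=o(n^{h/45})$ is sufficient.

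Section \ref{setting} describes the model and the estimator, and Section \ref{main} states the limit theorems. Section \ref{examples} verifies the conditions in examples. Section \ref{application} treats feasible inference and the scope of the results. Proofs are in the Appendix.\vspace{2mm}

\noindent{\bf Notation}\vspace{2mm}

We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the largest absolute entry of a vector or matrix, and $\|\xi\|_q$ for the $L^q(P)$ norm. The centered normal law with covariance $\Sigma$ is $\N_\Sigma$. A rectangle is a product of closed, possibly unbounded, intervals. Matrices in $\R^{d\times d}$ are identified with vectors in $\R^{d^2}$ where needed. Unless stated otherwise, $C$ denotes positive constants depending only on the number $\Lambda\ge1$ and the kernel $f$ introduced below.

\section{The setting}\label{setting}

\subsection{Model}

We work on a stochastic basis $(\Omega,\F,(\F_t),P)$ satisfying the usual conditions and carrying an $r$-dimensional $(\F_t)$-Brownian motion $B$. Every object, including $d$ and $r$, may change with the sampling frequency. For $j=1,\dots,d$ let
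\[
X^j_t=X^j_0+\int_0^tb^j_s\dd s+\int_0^t\sigma^j_s\cdot\mathrm dB_s,\qquad c^{ij}_t=\sigma^i_t\cdot\sigma^j_t,\qquad\Theta=\int_0^1c_t\dd t,
\]
where $b^j$ and the $\R^r$-valued process $\sigma^j$ are predictable. The $j$-th asset is observed at finite stopping times $0<\tau^j_1<\tau^j_2<\cdots$ increasing to infinity. The observed values are $X^j_{\tau^j_i}+U^j_i$, where the error $U^j_i$ is $\F_{\tau^j_i}$-measurable. The times may thus depend on all past prices and all past errors.

\subsection{Construction of the estimator}

Choose integers $J\ge9$, $m$ and $K$ such that $m/J^2$ and $K/J$ lie in $[\Lambda^{-1},\Lambda]$. Set
\[
N=J^4,\quad\Delta=1/N,\quad t_k=k\Delta,\quad s_a=a/J,\quad n=mN,\quad\ell=K\Delta,\quad\theta=\ell\sqrt n .
\]
We call $(t_{k-1},t_k]$ the $k$-th \emph{bin} and $(s_{a-1},s_a]$ the $a$-th \emph{block}. Let $Z^j_k$ be the mean of the first $m$ observations of asset $j$ in bin $k$, or $0$ if there are fewer than $m$. Hence $n\asymp J^6$ observations per asset are used, $\theta\asymp1$, and $\ell^{-1/2}\asymp n^{1/4}$.

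Fix $f:\R_+\to\R$ with a Lipschitz derivative, such that $f(0)=1$, $f'(0)=0$ and $f=0$ on $[1,\infty)$. The Parzen kernel is an example. Put $\phi_0=1$ and $\phi_u=f((|u|-1)/K)$ for integers $u\ne0$.

\begin{Def}
The \emph{pre-averaged realized kernel} and its scaled error are
\[
\widehat\Theta=\sum_{k,l=1}^{N-1}\phi_{k-l}(Z_{k+1}-Z_k)(Z_{l+1}-Z_l)^\top,\qquad S=\ell^{-1/2}(\widehat\Theta-\Theta).
\]
\end{Def}

This is the flat-top kernel of \cite{BNHLS} applied to calendar-time averages, which were combined with a two-scale estimator in \cite{MZC}. We fix the number of terms in each average so that the weights do not anticipate later sampling times.

\section{Main results}\label{main}

\subsection{Conditions}

Let $\nu^j_k$ be $m^{-1}$ times the sum of the errors of the first $m$ observations of asset $j$ in bin $k$ (of all of them, if there are fewer). Put
\[
\Psi_k=mE[\nu_k\nu_k^\top|\F_{t_{k-1}}],\qquad\G_a=\F_0\vee\sigma(B_{s_1},\dots,B_{s_a}),\qquad\G=\G_J .
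\]
Sequences indexed by bins or blocks are also regarded as step processes on $(0,1]$. The conditions involve an accuracy $\eps\in[J^{-1/2},1/3]$.

\begin{enumerate}
\item[{[H1]}] $|b^j_t|\le\Lambda$ and $\Lambda^{-1}\le c^{jj}_t\le\Lambda$ for all $j,t$.
\item[{[H2]}] $E[\exp(\lambda U^j_i)|\F_{\tau^j_i-}]\le\exp(\Lambda\lambda^2/2)$ for all $i,j$ and $\lambda\in\R$.
\item[{[H3]}] With probability at least $1-\eps$, every bin contains at least $m$ observations of every asset.
\item[{[H4]}] For $a=1,\dots,J$ there are $\G_{a-1}$-measurable variables $\tilde b_a,\tilde\sigma_a$ obeying the bounds in [H1], and a $\G_{a-1}$-measurable positive semidefinite matrix $\tilde\Psi_a$ with $|\tilde\Psi_a|_\infty\le\Lambda$, such that
\[
\text{(i) } P\Big(\max_j\int_0^1\big(|b^j_t-\tilde b^j_t|^2+|\sigma^j_t-\tilde\sigma^j_t|^2\big)\dd t>\eps^2\Big)\le\eps,\qquad
\text{(ii) } E\int_0^1|\Psi_t-\tilde\Psi_t|_\infty\dd t\le\eps .
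\]
\end{enumerate}

\begin{rmk}
No condition is placed on the eigenvalues or the sparsity of $c$, so factor models are included. Randomness independent of $B$ can be put in $\F_0$. Apart from [H3], the sampling times enter only through $\Psi$, and Example \ref{exnoise} shows that [H4](ii) can hold without any further restriction on them.
\end{rmk}

To describe the asymptotic covariance, define
\[
\kappa_{11}=\frac1K\sum_{u\ge1}\phi_u^2,\quad\kappa_{12}=\kappa_{21}=K\sum_{u\ge1}(\phi_{u+1}-\phi_u)^2,\quad\kappa_{22}=K^3\sum_{u\ge1}(\phi_{u+1}-2\phi_u+\phi_{u-1})^2 .
\]
These numbers are at most $C$, and $\kappa_{11}\ge1/C$. For positive semidefinite $c,\Psi$ put $\Gamma_1=c$, $\Gamma_2=\theta^{-2}\Psi$ and
\[
\V(c,\Psi)^{ij,i'j'}=2\sum_{\alpha,\beta=1}^2\kappa_{\alpha\beta}\big(\Gamma_\alpha^{ii'}\Gamma_\beta^{jj'}+\Gamma_\alpha^{ij'}\Gamma_\beta^{ji'}\big),\qquad V=\int_0^1\V(c_t,\Psi_t)\dd t .
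\]
If $\Xi_{\alpha\beta}$ are independent matrices with i.i.d.\ standard normal entries, $\V(c,\Psi)$ is the covariance of
\begin{equation}\label{simul}
\sum_{\alpha,\beta}\sqrt{\kappa_{\alpha\beta}}\big(\Gamma_\alpha^{1/2}\Xi_{\alpha\beta}\Gamma_\beta^{1/2}+\Gamma_\beta^{1/2}\Xi_{\alpha\beta}^\top\Gamma_\alpha^{1/2}\big).
\end{equation}
In particular it is positive semidefinite, and $\V(c,\Psi)^{ij,ij}\ge2\kappa_{11}c^{ii}c^{jj}$.

For a random vector $\xi$ and a random covariance matrix $\Sigma$, we use the distance
\[
\varrho(\xi,\Sigma)=E\Big[\sup_{A\text{ rectangle}}\big|P(\xi\in A|\G)-\N_\Sigma(A)\big|\Big],
\]
with a regular conditional distribution. Since the supremum is inside the expectation, $\varrho$ also controls $\G$-measurable random rectangles. This takes the place of stability in \eqref{classic}.

\subsection{Results}

\begin{theorem}\label{mainthm}
Suppose $[\mathrm H1]$--$[\mathrm H4]$. Put $q=4\log(d/\eps)$ and $\varpi=(\eps q^7)^{1/4}$. Then
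\[
\varrho(S,V)\le C\varpi .
\]
In particular, $\varrho(S,V)\to0$ along any sequence of models for which $\eps\log^7(d/\eps)\to0$.
\end{theorem}

We deduce this from a general result on martingales, which does not refer to the observation model. Let $M$ be a $p$-dimensional square-integrable martingale on $[0,1]$ with $M_0=0$ and
\[
M^j_t=\int_0^tH^j_s\cdot\mathrm dB_s+M^{\perp,j}_t,\qquad\langle M^{\perp,j},B\rangle=0 .
\]
Here $H^j$ is adapted and left continuous with right limits, and $\sup_sE|H^j_s|^2<\infty$. The martingale $M^\perp$ may jump. Write $[M]^a=[M]_{s_a}-[M]_{s_{a-1}}$ and
\[
\bar H^j_u=\int_{s_{a-1}}^u\frac{H^j_s}{s_a-s}\dd s,\qquad u\in[s_{a-1},s_a).
\]

\begin{theorem}\label{mart}
Let $V_1,\dots,V_J$ be $\G$-measurable positive semidefinite $p\times p$ matrices. Let $L$ be a $\G$-measurable $p'\times p$ matrix whose rows have $\ell^1$ norm at most $\Lambda$. Suppose that the diagonal entries of $\Sigma=L(\sum_aV_a)L^\top$ are at least $1/\Lambda$. For $q\ge\max(3,\log p,\log p')$ put
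\[
\delta_1=\sum_aE\big|[M]^a-V_a\big|_\infty,\quad
\delta_2=\max_j\Big\|\int_0^1|\bar H^j_u|^2\dd u\Big\|_q^{1/2},\quad
\delta_3=\sum_a\max_j\big\|([M]^a+V_a)^{jj}\big\|_q^{3/2}.
\]
Then
\[
\varrho(LM_1,\Sigma)\le C\big\{(q^2\delta_1)^{1/3}+(q\delta_2)^{1/2}+(q^{13/2}\delta_3)^{1/4}\big\}.
\]
\end{theorem}

Theorems \ref{mart} and \ref{mainthm} are proved in Appendices \ref{proofmart} and \ref{proofmain} respectively.

\begin{rmk}
The three terms correspond to hypotheses of Jacod's theorem \cite{Jacod}. The term $\delta_1$ measures the convergence of the bracket, and $\delta_3$ is a Lyapunov term. Since $\langle M^j,B\rangle=\int H^j_s\dd s$, the term $\delta_2$ measures asymptotic orthogonality to $B$. This is the hypothesis that fails for the realized covariance under skewed hitting times. The dimension $r$ of $B$ does not appear in the bound.
\end{rmk}

\section{Examples}\label{examples}

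\subsection{Sampling times and noise}

\begin{example}[Arrivals with stochastic intensity]\label{exint}
Let the times of each asset have a predictable intensity that is at least $2n$ and otherwise arbitrary. It may be self-exciting, depend on the prices, or oscillate with $n$. The exponential supermartingale of the counting process shows that a given bin contains fewer than $m=n\Delta$ points with probability at most $e^{-m/C}$. Thus [H3] holds if $dNe^{-m/C}\le\eps$, which is true for large $n$ when $\log d=o(n^{1/3})$.
\end{example}

\begin{example}[Hitting times]\label{exhit}
Record asset $j$ whenever its martingale part has moved by $-u/\sqrt n$ or $v/\sqrt n$ since the last record, where $u,v>0$ and $uv<1/\Lambda$. For $u\ne v$ the returns are skewed. In the clock $[X^j]$ the durations are i.i.d.\ with mean $uv/n$ and have exponential tails on the scale $1/n$. The same tail bound holds for the wait until the first record in a bin. A bin lasts at least $m/(\Lambda n)$ in this clock, so Chernoff's bound gives [H3] as before, with constants depending on $u,v$.
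\end{example}

\begin{example}[Orthogonal errors]\label{exnoise}
Suppose that the martingales $\sum_iU^j_i1_{\{\tau^j_i\le t\}}$ are mutually orthogonal, and that $E[(U^j_i)^2|\F_{\tau^j_i-}]=\psi^j$ is $\F_0$-measurable. Take $\tilde\Psi_a=\mathrm{diag}(\psi^j)$. Then $\Psi_k$ is diagonal, and $|\Psi_k-\tilde\Psi_a|_\infty$ is at most $\Lambda$ times the conditional probability that some asset has fewer than $m$ observations in bin $k$. Hence [H3] implies [H4](ii) with $\Lambda\eps$ in place of $\eps$.
\end{example}

\subsection{Volatility}

Fix $h\in(0,\frac12]$. Call a function $F$ of time and of a vector $x$ of any finite dimension \emph{regular} if
\[
|F(t,x)-F(t',x')|\le\Lambda\Big(|t-t'|^h+\sum_i\omega_i|x_i-x'_i|\Big)
\]
for some deterministic weights $\omega_i\ge0$ with sum one, which may depend on $F$.

\begin{prop}\label{propvol}
Let $(b^j_t,\sigma^j_t)=F^j(t,\chi_t)$, where the $F^j$ are $\F_0$-measurable regular functions whose values obey the bounds in $[\mathrm H1]$.
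\begin{enumerate}
\item[\rm(a)] Suppose $\chi^i_t=\int_0^t(t-s)^{h_i-1/2}\lambda_i\cdot\mathrm dB_s$ with deterministic $|\lambda_i|\le1$ and $h_i\in[h,\frac12]$. Then $[\mathrm H4](\mathrm i)$ holds with $\eps=C_hJ^{-h}\sqrt{\log(dJ)}$, where $C_h$ depends only on $h$ and $\Lambda$.
\item[\rm(b)] Suppose $\chi_0=0$ and $\mathrm d\chi^i_t=G^i_0(\chi_t)\dd t+G^i_1(\chi_t)\cdot\mathrm dB_t$, where each $(G^i_0,G^i_1)$ is deterministic, regular, and bounded by $\Lambda$ at the origin. If $d\le n^\Lambda$ and $0<h'<h$, then $[\mathrm H4](\mathrm i)$ holds with $\eps=J^{-h'}$ for large $J$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{proofex}. Combine (a) with Example \ref{exint} or \ref{exhit} and with Example \ref{exnoise}. Since $J\asymp n^{1/6}$, we obtain $\varpi\to0$ whenever $\log d=o(n^{h/45})$. In case (b) any polynomial growth of $d$ is allowed.

\section{Application and discussion}\label{application}

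\subsection{Asymptotic variance estimation}

Cut block $a$ into $J$ groups of $J^2$ consecutive bins. For a group $G$, let $R_G$ be the mean of $Z_k$ over its last $J$ bins minus the mean over its first $J$ bins. Put
\[
\hat c_a=J\sum_GR_GR_G^\top,\qquad\hat\Psi_a=\frac m{2J^3}\sum_k(Z_{k+1}-Z_k)(Z_{k+1}-Z_k)^\top,\qquad\widehat V=\frac1J\sum_{a=1}^J\V(\hat c_a,\hat\Psi_a),
\]
where $k$ runs over the indices for which bins $k$ and $k+1$ lie in block $a$. These matrices are positive semidefinite. By \eqref{simul}, one can simulate from $\N_{\widehat V}$ using only $d\times d$ matrices.

\subsection{Simultaneous confidence intervals}

Let $g=(g_1,\dots,g_p)$, with $p\le d^4$, be a $C^2$ map on $\R^{d^2}$ with Jacobian $\nabla g$. Suppose that
\begin{equation}\label{gcond}
\sup_x\sum_u|\partial_ug_s(x)|\le\Lambda,\qquad\sup_x\sum_{u,v}|\partial_u\partial_vg_s(x)|\le\Lambda,\qquad\big(\nabla g(\Theta)V\nabla g(\Theta)^\top\big)^{ss}\ge\Lambda^{-1}\ \text{a.s.}
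\end{equation}
for every $s$. For the entries of $\Theta$ this is automatic, after enlarging $\Lambda$. The derivative bounds also hold for variances of portfolios with bounded gross exposure. They hold for correlations, betas and one-factor residual covariances after a smooth modification outside the range of $\Theta$.

Put $\widehat\Sigma=\nabla g(\widehat\Theta)\widehat V\nabla g(\widehat\Theta)^\top$. For $\gamma\in(0,1)$, let $\hat z_\gamma$ be the $\gamma$-quantile of $\max_s|x_s|/(\widehat\Sigma^{ss})^{1/2}$ under $x\sim\N_{\widehat\Sigma}$, with $0/0=0$.

\begin{theorem}\label{feasible}
Under $[\mathrm H1]$--$[\mathrm H4]$ and \eqref{gcond},
\[
\sup_{0<\gamma<1}\Big|P\Big(|g_s(\widehat\Theta)-g_s(\Theta)|\le\hat z_\gamma(\ell\,\widehat\Sigma^{ss})^{1/2}\ \text{for all }s\Big)-\gamma\Big|\le C\varpi .
\]
\end{theorem}

We prove this in Appendix \ref{prooffeas}. For fixed $\gamma$ the intervals have length $O_p(n^{-1/4}\sqrt{\log(2p)})$.

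\subsection{The role of [H4]}

For a single fixed process, \eqref{classic} needs nothing like the measurability in [H4]. But a growing panel can acquire, at each $n$, a new asset that reacts to the estimation error at that frequency. The next result, proved in Appendix \ref{proofex}, shows that no regularity of the paths can compensate for this.

\begin{prop}\label{counter}
For every $\gamma\in(0,1)$ there is a sequence of models with $d=1$, $b=0$, no noise, equidistant times, and $[1,2]$-valued volatility paths with Lipschitz constant $2$, for which the coverage of the interval for $\Theta$ in Theorem \ref{feasible} converges to a number smaller than $\gamma$.
\end{prop}

\subsection{Comparison to other approaches}

The quantitative stable limit theorems of \cite{NNP,KoikeB} rely on Malliavin integration by parts. Hitting times are in general not smooth Wiener functionals, so that approach is hard to use here. Theorem \ref{mart} needs only brackets. The hypotheses of the two approaches are not nested, and \cite{KoikeB} allows unbounded volatility.

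We have assumed bounded coefficients, continuous prices, and sub-Gaussian errors forming martingale differences. The estimator has the optimal rate, but we make no claim of efficiency for its variance. Nor do we claim that the exponents in $\varpi$ are sharp.

\appendix
\section*{Appendix}

We use three martingale inequalities, valid for $q\ge2$. For martingale differences $\xi_k$, Rio's inequality \cite{Rio} states that $\|\sum\xi_k\|_q^2\le(q-1)\sum\|\xi_k\|_q^2$. For a martingale starting at zero, $\|M_1\|_q\le q\|[M]_1^{1/2}\|_q$ \cite{Burk}. If the martingale is continuous, the factor $q$ can be replaced by $2\sqrt q$ \cite{CK}. We also use repeatedly that the maximum of at most $e^q$ variables has $L^q$ norm at most $e$ times the largest of their $L^q$ norms.

\section{Proof of Theorem \ref{mart}}\label{proofmart}

For a rectangle $A\subset\R^{p'}$, let $A^\eta$ be obtained by moving each face outward by $\eta$ (inward if $\eta<0$). The following facts are from \cite{CCK13,CCK17}; the first is Nazarov's inequality. They hold for $\eta>0$, $q\ge1\vee\log p'$ and $\min_j\Sigma^{jj}\ge1/\Lambda$.
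\begin{enumerate}
\item[(G1)] $\N_\Sigma(A^\eta\setminus A^{-\eta})\le C\eta\sqrt q$.
\item[(G2)] There is a smooth $F$ with $1_A\le F\le1_{A^\eta}$ such that, for $k=1,2,3$, the absolute values of its $k$-th partial derivatives sum to at most $Cq^{k-1}\eta^{-k}$.
\item[(G3)] $\sup_A|\N_\Sigma(A)-\N_{\Sigma'}(A)|\le C(q^2|\Sigma-\Sigma'|_\infty)^{1/3}$ for every covariance matrix $\Sigma'$.
\end{enumerate}
By (G1), any two random vectors satisfy
\begin{equation}\label{perturb}
\varrho(\xi',\Sigma)\le\varrho(\xi,\Sigma)+C\eta\sqrt q+P(|\xi-\xi'|_\infty>\eta).
\end{equation}

Let $(\mathcal H_t)$ be the right-continuous version of $(\F_t\vee\G)$. For $s\in[s_{a-1},s_a)$ put $\mathfrak a_s=(B_{s_a}-B_s)/(s_a-s)$. The next lemma adapts the classical Brownian bridge enlargement \cite{JY,Jeulin}.

\begin{lem}\label{enlarge}
Let $R^j_t=\int_0^tH^j_s\cdot\mathfrak a_s\dd s$. Then $\widetilde M=M-R$ is a square-integrable $(\mathcal H_t)$-martingale with $[\widetilde M]=[M]$, and $E|R_1|_\infty\le C\sqrt q\,\delta_2$.
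\end{lem}

\begin{proof}
The increments of $B$ after time $u$ are independent of $\F_u$. So for $u\in[s_{a-1},s_a)$, given $\F_u\vee\G$, the process $B$ is a Brownian bridge on $[u,s_a]$. It follows that $\widetilde B=B-\int\mathfrak a_s\dd s$ is an $(\mathcal H_t)$-martingale, hence a Brownian motion by L\'evy's theorem. We have $E|H^j_s\cdot\mathfrak a_s|\le(E|H^j_s|^2)^{1/2}(s_a-s)^{-1/2}$, so $R$ is continuous with finite variation. The integral $\int H^j\cdot\mathrm dB$ is a limit of Riemann sums and is therefore the same in both filtrations. Thus it equals $\int H^j\cdot\mathrm d\widetilde B+R^j$.

Next let $u<v$, let $Y$ be bounded and $\F_u$-measurable, and let $Y'$ be a bounded functional of the increments of $B$ on $[u,1]$. It\^o's representation gives $Y'=EY'+\int_u^1\varphi\cdot\mathrm dB$. Since $\langle M^\perp,B\rangle=0$, we get $E[(M^\perp_v-M^\perp_u)YY']=0$. By a monotone class argument, $M^\perp$ is an $(\mathcal H_t)$-martingale. This proves the first claim. Subtracting $R$ does not change the quadratic variation.

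Finally, $\mathfrak a_s=(s_a-s)^{-1}\int_s^{s_a}\mathrm dB_u$. The stochastic Fubini theorem applies because $(s_a-s)^{-1/2}$ is integrable, and it gives $R^j_1=\int_0^1\bar H^j_u\cdot\mathrm dB_u$. This is an It\^o integral in the original filtration, so $\|R^j_1\|_q\le2\sqrt q\,\delta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mart}]
Let $D_a=\widetilde M_{s_a}-\widetilde M_{s_{a-1}}$ and $D'_a=V_a^{1/2}\zeta_a$, where the $\zeta_a$ are i.i.d.\ standard normal vectors independent of $\F$. Take $F$ from (G2) and put $F_L(x)=F(Lx)$. Its derivatives obey the bounds of (G2) with a larger $C$. With $W_a=\sum_{a'<a}D_{a'}+\sum_{a'>a}D'_{a'}$,
\[
F_L(\widetilde M_1)-F_L\Big(\sum_aD'_a\Big)=\sum_a\{F_L(W_a+D_a)-F_L(W_a+D'_a)\}.
\]
Expand each term to second order at $W_a$ and condition on $\mathcal H_{s_{a-1}}\vee\sigma(\zeta_{a'}:a'>a)$. This $\sigma$-field determines $W_a$, $L$ and $V_a$. The first-order terms vanish. By Lemma \ref{enlarge}, $D_aD_a^\top$ and $[M]^a$ have the same conditional expectation, while that of $D'_aD_a'^\top$ is $V_a$. Hence the $\G$-conditional expectation of the left side is bounded in absolute value by
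\[
C\sum_aE\Big[\frac q{\eta^2}\big|[M]^a-V_a\big|_\infty+\frac{q^2}{\eta^3}\big(|D_a|_\infty^3+|D'_a|_\infty^3\big)\Big|\G\Big].
\]
This bound does not depend on $A$, and it suffices to consider countably many rectangles. By Burkholder's inequality in $(\mathcal H_t)$ and Gaussian moment bounds, $\sum_aE(|D_a|_\infty^3+|D'_a|_\infty^3)\le Cq^3\delta_3$. Given $\G$, the vector $L\sum_aD'_a$ has law $\N_\Sigma$. Apply the bound to $A$ and to $A^{-\eta}$, and use (G1), \eqref{perturb} and Lemma \ref{enlarge}. With $x=\eta\sqrt q$ we find
\[
\varrho(LM_1,\Sigma)\le C\big(x+q^2\delta_1x^{-2}+q\delta_2x^{-1}+q^{13/2}\delta_3x^{-3}\big)\qquad\text{for all }x>0 .
\]
Optimizing over $x$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proofmain}

We may assume $\varpi\le1$. Then $q^7\le J^{1/2}$. Recall that $\Delta=J^{-4}$, $\ell\asymp J^{-3}$, $m\asymp J^2$ and $J^{-1/2}\le\eps$. Write $\F^k=\F_{t_k}$, with $\F^k=\F_0$ for $k<0$.

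We say that a family of at most $d^4$ variables is $O_*(x)$ if the maximum of their absolute values exceeds $Cx$ with probability at most $C\eps$. Since $e^q=(d/\eps)^4$, a family whose $L^q$ norms are at most $x$ is $O_*(x)$.

\subsection{Preliminary estimates}

Let $I_{ik}$ indicate that $\tau^j_i$ is among the first $m$ times of asset $j$ in bin $k$. Then $1_AI_{ik}$ is $\F_{\tau^j_i-}$-measurable for every $A\in\F^{k-1}$, and $\sum_iI_{ik}\le m$. By [H2], the process
\[
\nu^j(t)=m^{-1}\sum_{i,k}I_{ik}U^j_i1_{\{\tau^j_i\le t\}}
\]
is a square-integrable martingale. It has finite variation and so is orthogonal to $B$. Its increment over bin $k$ is $\nu^j_k$. Put $\Pi_k=m([\nu]_{t_k}-[\nu]_{t_{k-1}})$. Successive conditioning on the $\sigma$-fields $\F_{\tau^j_i-}$ gives the first bound below, and Minkowski's inequality gives the last:
\begin{equation}\label{noise}
E[e^{\lambda\nu^j_k}|\F^{k-1}]\le e^{\Lambda\lambda^2/(2m)},\qquad E[\Pi_k|\F^{k-1}]=\Psi_k,\qquad|\Psi_k|_\infty\le\Lambda,\qquad\|\Pi_k^{ij}\|_{2q}\le Cq .
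\end{equation}

For $s$ in bin $k$ let $\pi^j_s=(1-m^{-1}\#\{i:t_{k-1}<\tau^j_i<s\})_+$. This process is predictable with values in $[0,1]$. On the event in [H3],
\begin{equation}\label{ideal}
Z^j_k=X^j_{t_{k-1}}+e^j_k,\qquad e^j_k=\int_{t_{k-1}}^{t_k}\pi^j_s\dd X^j_s+\nu^j_k .
\end{equation}
At a cost of $\eps$ in all probabilities, we \emph{define} $Z$ by \eqref{ideal} from now on. The durations play no further role.

Let $x_k=X_{t_k}-X_{t_{k-1}}$ and $w^j_k=(x^j_k,e^j_k/K)^\top$, with $w^j_k=0$ unless $1\le k\le N$. Split $w^j_k=\tilde w^j_k+\check w^j_k+\mu^j_k$, where, with integrals over bin $k$,
\[
\tilde w^j_k=\binom{\int\tilde\sigma^j\cdot\mathrm dB}{K^{-1}\nu^j_k},\qquad
\check w^j_k=\binom{\int(\sigma^j-\tilde\sigma^j)\cdot\mathrm dB}{K^{-1}\int\pi^j\sigma^j\cdot\mathrm dB},\qquad
\mu^j_k=\binom{\int b^j\dd s}{K^{-1}\int\pi^jb^j\dd s}.
\]
Call an $(\F^k)$-adapted sequence $(u_k)$ \emph{admissible} if $E[e^{\lambda u_k}|\F^{k-1}]\le e^{C\Delta\lambda^2}$ for all $\lambda$. Because $1/(mK^2)=\Delta/\theta^2$, the components of $\tilde w^j$ and $\check w^j$ are admissible. Also $|\mu^j_k|\le C\Delta$.

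\begin{lem}\label{basic}
Let $(u_k)$ be admissible.
\begin{enumerate}
\item[\rm(a)] If the $a_k$ are deterministic, $\sum a_ku_k$ is sub-Gaussian with variance factor $C\Delta\sum a_k^2$.
\item[\rm(b)] If the $a_k$ are $\F^{k-1}$-measurable and $\Delta\sum a_k^2=O_*(x^2)$, then $\sum a_ku_k=O_*(\sqrt q\,x)$. Likewise, continuous martingales with brackets $O_*(x^2)$ have terminal values $O_*(\sqrt q\,x)$.
\item[\rm(c)] Let $\xi_k$ be $\F^k$-measurable with $E[\xi_k|\F^{k-K-2}]=0$ and $\|\xi_k\|_q\le z$. For a set of bins contained in an interval of length $T\in\{1/J,1\}$, we have $\|\Delta\sum\xi_k\|_q\le Cz\sqrt{q\ell T}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the exponential supermartingale and, for (b), a union bound. For (c), split the indices into residue classes modulo $K+2$. Each class is a martingale difference sequence with at most $CT/\ell$ terms, and Rio's inequality applies.
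\end{proof}

Define the matrices
\[
\Phi_u=\begin{pmatrix}\phi_u&K(\phi_{u+1}-\phi_u)\\K(\phi_{u-1}-\phi_u)&K^2(2\phi_u-\phi_{u+1}-\phi_{u-1})\end{pmatrix}.
\]
Their entries are bounded by $C$ and vanish for $|u|>K+1$. Moreover $\Phi_{-u}=\Phi_u^\top$, $\Phi_0=\mathrm{diag}(1,0)$ and $\kappa_{\alpha\beta}=K^{-1}\sum_{u\ge1}(\Phi_u^{\alpha\beta})^2$. For $\R^2$-valued sequences $w,w'$ put
\[
A_k(w)=\ell^{-1/2}\sum_{u=1}^{K+1}\Phi_uw_{k-u},\qquad Q(w',w)=\sum_{k=1}^Nw'_k\cdot A_k(w).
\]
By Lemma \ref{basic}(a), the components of $A_k(\tilde w^j)$ and $A_k(\check w^j)$ are sub-Gaussian with variance factor $C$. Hence, for a large constant $C_0$, the variable
\[
\Upsilon=\Delta\sum_k\max_j\big(|A_k(\tilde w^j)|^2+|A_k(\check w^j)|^2-C_0q\big)_+
\]
has expectation at most $de^{-q}\le\eps^4$. For any random weights $0\le v_k\le C\Delta$,
\begin{equation}\label{excess}
\sum_kv_k\max_j\big(|A_k(\tilde w^j)|^2+|A_k(\check w^j)|^2\big)\le Cq\sum_kv_k+C\Upsilon .
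\end{equation}

\subsection{Reduction to a martingale}

Let $\mathcal I_a$ be the set of $k$ such that bins $k-K-1,\dots,k+K$ all lie in block $a$, and let $\mathcal I=\bigcup_a\mathcal I_a$. The other bins have total length at most $CJ\ell\le C\eps^2$. Write $A^j_k=A_k(\tilde w^j)$. Let $\tilde w^j_k(t)$ be the increment of $(\int\tilde\sigma^j\cdot\mathrm dB,\ \nu^j(\cdot)/K)$ over the part of bin $k$ up to time $t$. Define
\[
M^{ij}_t=\sum_{k\in\mathcal I}\big(\tilde w^i_k(t)\cdot A^j_k+\tilde w^j_k(t)\cdot A^i_k\big).
\]

\begin{lem}\label{reduce}
$S=M_1+O_*(q^{3/2}\eps)$.
\end{lem}

\begin{proof}
Put $y_k=x_k+e_{k+1}-e_k$, where $x_k=e_k=0$ unless $1\le k\le N$. Then $y_k=Z_{k+1}-Z_k$ for $1\le k<N$, while $y_0=e_1$ and $y_N=x_N-e_N$. Summation by parts gives
\begin{equation}\label{identity}
\sum_{k,l=0}^N\phi_{k-l}y^i_ky^j_l=\sum_{k,l}w^i_k\cdot\Phi_{k-l}w^j_l=\sum_kx^i_kx^j_k+\sqrt\ell\,\{Q(w^i,w^j)+Q(w^j,w^i)\}.
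\end{equation}
The left side differs from $\widehat\Theta^{ij}$ by the terms with $k$ or $l$ in $\{0,N\}$. The $L^{2q}$ norms of $y^j_0$ and $y^j_N$ are at most $C\sqrt{q/m}$. The sum $\sum_l\phi_{k-l}y^j_l$ is the first component of $\sum_l\Phi_{k-l}w^j_l$, so its $L^{2q}$ norm is at most $C\sqrt{q\ell}$. The difference is therefore $O_*(q\sqrt{\ell/m}+q/m)=O_*(q\eps\sqrt\ell)$. By Rio's inequality for the martingale parts and a direct bound for the drift,
\[
\sum_kx^i_kx^j_k-\Theta^{ij}=O_*(q^{3/2}\sqrt\Delta)=O_*(q^{3/2}\eps\sqrt\ell).
\]

It remains to treat $Q$. By bilinearity,
\[
Q(w^i,w^j)=Q(w^i,\mu^j)+Q(\check w^i,\tilde w^j+\check w^j)+Q(\tilde w^i,\check w^j)+Q(\mu^i,\tilde w^j+\check w^j)+Q(\tilde w^i,\tilde w^j).
\]
We take these five terms in turn.

(1) The vector $A_k(\mu^j)$ is $\F^{k-1}$-measurable and bounded by $C\sqrt\ell$. Lemma \ref{basic}(b) and $|\mu^i_k|\le C\Delta$ show that the first term is $O_*(\sqrt{q\ell})$.

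(2) The $\check w^i_k$ are increments of a continuous martingale. Let $v^i_k\le C\Delta$ be the trace of its bracket over bin $k$. By [H4](i), $\sum_kv^i_k=O_*(\eps^2+K^{-2})=O_*(\eps^2)$. The second term is the terminal value of a continuous martingale whose bracket is $O_*(q\eps^2)$ by \eqref{excess}. So it is $O_*(q\eps)$.

(3) The vector $A_k(\check w^j)$ is the increment of a continuous martingale over $[t_{k-K-2}\vee0,t_{k-1}]$. The trace $\bar v_k$ of its bracket is at most $C\ell^{-1}\sum_{u=1}^{K+1}v^j_{k-u}$. Apply Lemma \ref{basic}(c) to $|A_k(\check w^j)|^2-\bar v_k$ to get
\[
\Delta\sum_k|A_k(\check w^j)|^2\le C\sum_kv^j_k+O_*(q^{3/2}\sqrt\ell)=O_*(\eps^2).
\]
By Lemma \ref{basic}(b), the third term is $O_*(\sqrt q\,\eps)$.

(4) Here we freeze the drift, as in \cite{Koike13}. Let $\tilde\mu^i_k=(\Delta\tilde b^i_a,0)^\top$ for $k\in\mathcal I_a$, and $\tilde\mu^i_k=0$ for $k\notin\mathcal I$. Then $|\mu^i_k-\tilde\mu^i_k|\le C\Delta$ and $\sum_k|\mu^i_k-\tilde\mu^i_k|=O_*(\eps)$. The Schwarz inequality and \eqref{excess} give $Q(\mu^i-\tilde\mu^i,\tilde w^j+\check w^j)=O_*(\sqrt q\,\eps)$. Changing the order of summation,
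\[
Q(\tilde\mu^i,\tilde w^j+\check w^j)=\sum_l\Big(\ell^{-1/2}\sum_{u=1}^{K+1}\Phi_u^\top\tilde\mu^i_{l+u}\Big)\cdot(\tilde w^j_l+\check w^j_l).
\]
If $l+u\in\mathcal I_a$, then bin $l$ lies in block $a$. So the coefficient in parentheses is $\F^{l-1}$-measurable. It is bounded by $C\sqrt\ell$, and the sum is $O_*(\sqrt{q\ell})$.

(5) By \eqref{excess}, $\Delta\sum_{k\notin\mathcal I}|A^j_k|^2=O_*(q\eps^2)$. Hence the indices $k\notin\mathcal I$ contribute $O_*(q\eps)$ to the last term.

Since $\sqrt\ell\le C\eps$, the lemma follows.
\end{proof}

\subsection{The brackets of the martingale}

Put $\tilde c^{ij}_a=\tilde\sigma^i_a\cdot\tilde\sigma^j_a$, $V_a=J^{-1}\V(\tilde c_a,\tilde\Psi_a)$ and $\widetilde V=\sum_aV_a$. These are $\G$-measurable. The martingale $M$ has the form required in Theorem \ref{mart}, with
\[
H^{ij}_s=A^{j,1}_k\tilde\sigma^i_a+A^{i,1}_k\tilde\sigma^j_a\qquad\text{for $s$ in bin }k\in\mathcal I_a,
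\]
and $H^{ij}_s=0$ elsewhere. Here $A^{j,\alpha}_k$ is the $\alpha$-th component of $A^j_k$.

\begin{lem}\label{brackets}
$\delta_1\le Cq\eps$, $\delta_2\le C\sqrt q\,\eps$, $\delta_3\le C\eps$, and $M_1=O_*(q)$.
\end{lem}

\begin{proof}
The $(ij,i'j')$ entry of $[M]^a$ is the sum, over $\alpha=1,2$ and over the four ways of swapping $i\leftrightarrow j$ and $i'\leftrightarrow j'$, of
\begin{equation}\label{term}
\Delta\sum_{k\in\mathcal I_a}\Gamma^{ii'}_{\alpha,k}A^{j,\alpha}_kA^{j',\alpha}_k,\qquad\Gamma_{1,k}=\tilde c_a,\quad\Gamma_{2,k}=\theta^{-2}\Pi_k .
\end{equation}
Write $\tilde\Gamma_1=\tilde c_a$ and $\tilde\Gamma_2=\theta^{-2}\tilde\Psi_a$. We make four replacements in \eqref{term}.

(i) Replace $\Pi_k$ by $\Psi_k$. The error is a sum of at most $J^3$ martingale differences with $L^q$ norms at most $Cq^2\Delta$, by \eqref{noise}. Its $L^q$ norm is at most $Cq^{5/2}J^{-5/2}\le CJ^{-3/2}$.

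(ii) Replace $\Psi_k$ by $\tilde\Psi_a$. Apply \eqref{excess} with $v_k=\Delta|\Psi_k-\tilde\Psi_a|_\infty$, and use [H4](ii). The errors, maximized over the entries and summed over $a$, have expectation at most $Cq\eps$.

(iii) The factor $\tilde\Gamma^{ii'}_\alpha$ is now bounded and does not depend on $k$. Replace $A^{j,\alpha}_kA^{j',\alpha}_k$ by its conditional expectation given $\F^{k-K-2}$. By Lemma \ref{basic}(c), the error has $L^q$ norm at most $Cq^{3/2}\sqrt{\ell/J}\le CJ^{-3/2}$.

(iv) The whole window of $k\in\mathcal I_a$ lies in block $a$, so $\tilde c_a$ and $\tilde\Psi_a$ are $\F^{k-K-2}$-measurable. Increments in different bins are orthogonal, and $\nu$ is orthogonal to $B$. Therefore
\[
E[A^{j,\alpha}_kA^{j',\alpha}_k|\F^{k-K-2}]=\sum_\beta\kappa_{\alpha\beta}\tilde\Gamma^{jj'}_\beta+\frac1{\theta^2K}\sum_{u=1}^{K+1}(\Phi_u^{\alpha2})^2E\big[(\Psi_{k-u}-\tilde\Psi_a)^{jj'}\big|\F^{k-K-2}\big].
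\]
Drop the last sum, and replace $\Delta\#\mathcal I_a$ by $1/J$. By [H4](ii), these errors, maximized over the entries and summed over $a$, have expectation at most $C(\eps+J\ell)$.

What is left of \eqref{term} is $J^{-1}\sum_\beta\kappa_{\alpha\beta}\tilde\Gamma^{ii'}_\alpha\tilde\Gamma^{jj'}_\beta$. Since $\kappa_{\alpha\beta}$ is symmetric, the eight terms add up to $V_a^{ij,i'j'}$. The errors in (i) and (iii) sum over $a$ to at most $CJ^{-1/2}$. Hence $\delta_1\le Cq\eps$.

After step (i) alone, a diagonal entry of $[M]^a$ is bounded by $C\Delta\sum_{k\in\mathcal I_a}(|A^i_k|^2+|A^j_k|^2)$. The conditional expectations in (iv) are bounded, so the estimate in (iii) shows that this has $L^q$ norm at most $C/J$. Thus $\|([M]^a)^{ij,ij}\|_q\le C/J$. It follows that $\delta_3\le CJ^{-1/2}$, and Burkholder's inequality gives $\|M^{ij}_1\|_q\le Cq$.

It remains to bound $\delta_2$. Fix $u\in[s_{a-1},s_a)$. For $k\in\mathcal I_a$ let $\lambda_k$ be the integral of $(s_a-s)^{-1}$ over the part of bin $k$ before $u$, and put $\lambda_k=0$ otherwise. Then
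\[
\bar H^{ij}_u=\tilde\sigma^i_a\sum_k\lambda_kA^{j,1}_k+\tilde\sigma^j_a\sum_k\lambda_kA^{i,1}_k .
\]
The bins in $\mathcal I_a$ end at distance at least $\ell$ from $s_a$. So the Schwarz inequality gives $\sum_k\lambda_k^2\le\Delta/((s_a-u)\vee\ell)$. The sum $\sum_k\lambda_kA^{j,1}_k$ is a linear form in the $\tilde w^j_l$ with deterministic coefficients. By Young's inequality, their squares sum to at most $C\ell^{-1}K^2\sum_k\lambda_k^2$. Lemma \ref{basic}(a) now yields
\[
\big\||\bar H^{ij}_u|^2\big\|_q\le\frac{Cq\ell}{(s_a-u)\vee\ell}.
\]
Integrating over $u$ and summing over $a$, we obtain $\delta_2^2\le CqJ\ell\log J\le Cq\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $L$ be a $\G$-measurable matrix with at most $d^4$ rows, each of $\ell^1$ norm at most $C$, such that the diagonal entries of $L\widetilde VL^\top$ are at least $1/C$. Theorem \ref{mart}, Lemma \ref{brackets} and \eqref{perturb} show that
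\begin{equation}\label{general}
W=LM_1+O_*(q^{3/2}\eps)\quad\Longrightarrow\quad\varrho(W,L\widetilde VL^\top)\le C\varpi .
\end{equation}
The identity matrix is such an $L$, because $\widetilde V^{ij,ij}\ge2\kappa_{11}\Lambda^{-2}$. By Lemma \ref{reduce}, $\varrho(S,\widetilde V)\le C\varpi$. Furthermore,
\begin{equation}\label{VV}
E|V-\widetilde V|_\infty\le CE\Big[\max_j\int_0^1|\sigma^j_t-\tilde\sigma^j_t|\dd t+\int_0^1|\Psi_t-\tilde\Psi_t|_\infty\dd t\Big]\le C\eps .
\end{equation}
An application of (G3) and Jensen's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{feasible}}\label{prooffeas}

We keep the conventions of Appendix \ref{proofmain}, including \eqref{ideal}. We may assume that $\varpi$ is smaller than a suitable constant.

\begin{lem}\label{avar}
$E|\widehat V-\widetilde V|_\infty\le Cq^{3/2}\eps$.
\end{lem}

\begin{proof}
Let $\bar c_a$ and $\bar\Psi_a$ be the averages of $c$ and $\Psi$ over block $a$. All norms below are taken entrywise.

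By \eqref{ideal} and \eqref{noise}, $R_G$ differs from the increment of $X$ over the group by a term of $L^{4q}$ norm at most $C\sqrt q\,J^{-3/2}$. The increment itself has $L^{4q}$ norm at most $C\sqrt q\,J^{-1}$. Replacing $R_G$ by the increment therefore changes $\hat c_a$ by at most $CqJ^{-1/2}$ in $L^{2q}$. Rio's inequality for the resulting realized covariance gives $\|\hat c_a-\bar c_a\|_{2q}\le Cq^{3/2}J^{-1/2}$.

Similarly, $\sqrt m(Z_{k+1}-Z_k)$ equals $\sqrt m(\nu_{k+1}-\nu_k)$ up to a term of $L^{4q}$ norm at most $C\sqrt q/J$. Both $m\nu_k\nu_k^\top-\Psi_k$ and $m\nu_{k+1}\nu_k^\top$ are martingale differences with $L^{2q}$ norms at most $Cq$. Hence $\|\hat\Psi_a-\bar\Psi_a\|_{2q}\le C(q/J+q^{3/2}J^{-3/2})$.

The entries of $\V$ are quadratic polynomials and $q^{3/2}\eps\le1$. So $\widehat V-J^{-1}\sum_a\V(\bar c_a,\bar\Psi_a)$ has entries of $L^q$ norm at most $Cq^{3/2}\eps$. Finally, $J^{-1}\sum_a\V(\bar c_a,\bar\Psi_a)-\widetilde V$ is bounded as in \eqref{VV}.
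\end{proof}

\begin{proof}[Proof of Theorem \ref{feasible}]
Let $\widetilde\Theta=J^{-1}\sum_a\tilde c_a$ and $L=\nabla g(\widetilde\Theta)$. By \eqref{gcond}, [H4] and \eqref{VV}, the diagonal entries of $L\widetilde VL^\top$ are at least $1/(2\Lambda)$ outside a $\G$-measurable event of probability at most $C\eps$. On that event, replace each row of $L$ by a coordinate vector. Put $\widetilde\Sigma=L\widetilde VL^\top$ and $W=\ell^{-1/2}(g(\widehat\Theta)-g(\Theta))$.

Lemmas \ref{reduce} and \ref{brackets} give $S=O_*(q)$. Hence both $\Theta-\widetilde\Theta$ and $\widehat\Theta-\widetilde\Theta$ are $O_*(\eps)$. The mean value theorem yields $W=LS+O_*(q\eps)$. Thus $W=O_*(q)$, and $\varrho(W,\widetilde\Sigma)\le C\varpi$ by \eqref{general}.

Set $\delta=\varpi^3/q^2$, so that $\delta\ge\eps$. By Lemma \ref{avar} and Markov's inequality, the event
\[
\Omega'=\{|\widehat\Sigma-\widetilde\Sigma|_\infty\le C\delta,\ |W|_\infty\le Cq\}
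\]
has probability at least $1-C\eps-Cq^{3/2}\eps/\delta\ge1-C\varpi$. Let $\widehat T=\max_s|W_s|/(\widehat\Sigma^{ss})^{1/2}$, and let $\widehat F$ be the distribution function of the same maximum with $W$ replaced by $x\sim\N_{\widehat\Sigma}$. Define $\widetilde T$ and $\widetilde F$ likewise from $\widetilde\Sigma$.

On $\Omega'$ the two correlation matrices differ by at most $C\delta$, so $\sup|\widehat F-\widetilde F|\le C\varpi$ by (G3). Also $|\widehat T-\widetilde T|\le Cq\delta$, and $\widetilde F$ is Lipschitz with constant $C\sqrt q$ by (G1). Consequently
\[
|\widehat F(\widehat T)-\widetilde F(\widetilde T)|\le C\varpi\qquad\text{on }\Omega'.
\]
On $\Omega'$ the coverage event is $\{\widehat F(\widehat T)\le\gamma\}$. For $u\in(0,1)$, the event $\{\widetilde F(\widetilde T)\le u\}$ says that $W$ lies in a $\G$-measurable rectangle of $\N_{\widetilde\Sigma}$-measure $u$. Its probability is therefore within $C\varpi$ of $u$. Taking $u=\gamma\pm C\varpi$ proves the theorem; a value outside $(0,1)$ gives a trivial bound.
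\end{proof}

\section{Proofs of Propositions \ref{propvol} and \ref{counter}}\label{proofex}

\begin{proof}[Proof of Proposition \ref{propvol}]
Suppose that $\tilde\chi_a$ is $\G_{a-1}$-measurable and that $\|\chi^i_t-\tilde\chi^i_a\|_p\le\eta_p$ for all $i$, $a$ and all $t$ in block $a$, where $p\ge2$. Take $(\tilde b^j_a,\tilde\sigma^j_a)=F^j(s_{a-1},\tilde\chi_a)$. By the inequalities of Minkowski and Markov, the probability in [H4](i) is at most
\begin{equation}\label{markov}
d\,\{\Lambda(J^{-h}+\eta_p)/\eps\}^p .
\end{equation}

(a) Let $\tilde\chi^i_a=\sum_{a'\le a-2}(s_a-s_{a'-1})^{h_i-1/2}\lambda_i\cdot(B_{s_{a'}}-B_{s_{a'-1}})$. Then $\chi^i_t-\tilde\chi^i_a$ is centered Gaussian with variance at most
\[
\int_0^{2/J}x^{2h_i-1}\dd x+J^{-2}\int_{1/J}^\infty x^{2h_i-3}\dd x\le(1+h^{-1})J^{-2h}.
\]
So $\eta_p$ is at most a constant times $\sqrt p\,J^{-h}$. With $p=\log(dJ)$ and $C_h$ large, \eqref{markov} is at most $de^{-p}=1/J\le\eps$.

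(b) Let $\tilde\chi_a$ be the Euler scheme with mesh $1/J$ at time $s_{a-1}$. Apply the usual Burkholder--Gronwall argument to the maximum over $i$ of the $L^p$ norms, first of the coordinates and then of their errors. The weights $\omega_i$ sum to one, so Minkowski's inequality makes each step independent of the dimension. We get $\eta_p\le C_pJ^{-1/2}$. For a large fixed $p$, \eqref{markov} is at most $\eps$ for all large $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Take $r=1$, $J$ even, $m=J^2$, $K=J$ and $\tau_i=i/n$. Consider the deterministic volatilities $\sigma'_t=1$ and $\sigma''_t=1+2(t-\frac12)_+$ on $[0,1]$. Both satisfy [H1]--[H4] with $\eps=J^{-1/2}$, so $S=M_1+o_p(1)$ in both models. The variable $M_{1/2}$ is the same in both, and $M_1-M_{1/2}$ is independent of $\F_{1/2}$.

Apply Theorem \ref{mart} to each half of the time interval. The law of $M_{1/2}$ tends to $\N_{v_0}$, and that of $M_1-M_{1/2}$ tends to $\N_{v'}$ or $\N_{v''}$ respectively, where $0<v_0=v'<v''$. By Lemma \ref{avar}, $\widehat V$ tends in probability to $v_0+v'$ or $v_0+v''$.

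Let $\zeta$ be standard normal, and let $z$ satisfy $P(|\zeta|\le z)=\gamma$. Put
\[
\psi(x,v)=P\big(|x+\sqrt v\,\zeta|\le z\sqrt{v_0+v}\big).
\]
Both $\psi(\cdot,v')$ and $\psi(\cdot,v'')$ have integral $\gamma$ under $\N_{v_0}$. They are continuous, and they are distinct because they decay at different rates. Now let $\sigma=\sigma'$ if $\psi(M_{1/2},v')\le\psi(M_{1/2},v'')$, and $\sigma=\sigma''$ otherwise. This process is adapted. On each of the two events, the data and $\Theta$ coincide with those of the corresponding deterministic model. Conditioning on $\F_{1/2}$, we find that the coverage tends to
\[
\int\min\{\psi(x,v'),\psi(x,v'')\}\,\N_{v_0}(\mathrm dx)<\gamma .\qedhere
\]
\end{proof}

\end{document}
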